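\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Quasi-Stationary Distributions of the Contact Process in Polynomial Time]{Polynomial-Time Stochastic Approximation of the Quasi-Stationary Distribution of the Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchet, Glynn and Zheng proposed a stochastic approximation algorithm for the quasi-stationary distribution of interacting particle systems, whose state spaces are exponentially large. We prove that it runs in polynomial time for the contact process on every connected vertex-transitive graph, at every infection rate, critical rates included. The main step is a theorem about the contact process itself: on such a graph with $n$ sites and infection rate $\lambda$, the process conditioned on survival relaxes in time polynomial in $n/\min(\lambda,1)$. For fixed $\lambda$, both results also hold on arbitrary graphs of logarithmic diameter. Finally, we answer on tori their question of how the central limit theorem for the original algorithm is related to the phase transition. In every dimension, on all large tori, it holds above the critical infection rate and fails below it.
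\end{abstract}
\maketitle

\section{Introduction}

Physicists study systems with an absorbing state by simulating their quasi-stationary distribution. The standard method restarts the process, each time it is absorbed, from a configuration drawn from its own past \cite{AFP,dOD}. Its main example is the contact process, on periodic lattices \cite{dOD} and on complex networks \cite{SCF}. With $n$ sites this process has $2^n-1$ non-absorbing states, so the eigenvector problem cannot be solved directly.

Blanchet, Glynn and Zheng \cite{BGZ} analyzed the method as a stochastic approximation. They found an eigenvalue condition for a central limit theorem (CLT), and they designed a projected and averaged version that needs no such condition. Their aim was to escape the curse of dimensionality. Their theorems, however, fix the chain and let the number of iterations grow. They leave open whether a polynomial number of iterations is enough. Behind this lies a more basic question: does the conditioned contact process come close to its quasi-stationary distribution in polynomial time at all?

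This paper makes the following contributions.
\begin{enumerate}
\item On every connected vertex-transitive graph, and at every infection rate, the conditioned contact process has an inverse-polynomial spectral gap and relaxes in polynomial time (Theorem \ref{thm:relax}). The exponent is an absolute constant. No information about critical points or critical behavior is used.
\item On these graphs the improved algorithm of \cite{BGZ}, with one fixed choice of parameters, estimates any bounded observable and produces approximate samples in polynomial time (Theorem \ref{thm:alg}). For a fixed infection rate, this and the previous result also hold on all graphs of diameter $O(\log n)$.
\item The paper \cite{BGZ} ends by asking whether the critical point for its CLT is related to the phase transition, and reports preliminary evidence that it is not. We show that on large tori the two coincide (Theorem \ref{thm:clt}).
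\end{enumerate}

Section \ref{sec:background} fixes notation and reviews earlier work. Section \ref{sec:heuristic} explains the main idea informally. Section \ref{sec:analysis} describes the algorithm and states the polynomial bounds. Section \ref{sec:clt} treats the CLT, and Section \ref{sec:discussion} lists what remains open. Complete proofs are in Section \ref{sec:proofs}.

\section{Background and Related Literature}\label{sec:background}

\subsection{The Contact Process and Its Quasi-Stationary Distribution}

Let $V$ be the vertex set of a finite connected simple graph with $n\ge2$ sites and diameter $D$. The graph is \emph{vertex-transitive} if its automorphisms act transitively on $V$. In the contact process each infected site recovers at rate $1$ and infects each neighbor at rate $\lambda>0$. (In \cite{BGZ} the infection rate is divided by the degree.)

We use the graphical construction \cite{Lig}. Each site carries a Poisson process of recovery marks of rate $1$, and each directed edge carries a Poisson process of arrows of rate $\lambda$. Write $(x,s)\to(y,t)$ if some path leads from $(x,s)$ to $(y,t)$, moving forward in time and along arrows and meeting no recovery mark. The process started from $A\subseteq V$ is
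\[
\xi^A_t=\{y:(x,0)\to(y,t)\text{ for some }x\in A\}.
\]
We write $\PP_A$ for its law, $\tau$ for its extinction time, and $x$ for $\{x\}$.

Let $Q$ be the rate matrix restricted to nonempty sets, and let $P_t=e^{tQ}$. Since $Q$ is irreducible, the Perron--Frobenius theorem gives a unique $\theta>0$, probability vector $\nu$ and positive function $h$ with
\[
\nu Q=-\theta\nu,\qquad Qh=-\theta h,\qquad h(V)=1.
\]
The vector $\nu$ is the \emph{quasi-stationary distribution}. We write $\mu f$ for the integral of $f$ under $\mu$, and $\|\cdot\|_{\TV}$ for half the $\ell^1$ norm. Functions on nonempty sets, including the constant $\one$, are given the value $0$ at $\emptyset$.

\subsection{Stochastic Approximation and Urn Processes}

Convergence of the restart method on a finite space was first proved with urn processes \cite{AFP,AK}, and later by stochastic approximation \cite{BGZ,BC}. It has been extended to compact spaces \cite{BCP}, non-compact spaces \cite{MV} and reducible chains \cite{BBG}. These results concern a fixed chain. They do not bound the cost in terms of the number of sites of a particle system.

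\subsection{Particle Methods}

Time-uniform error bounds for Fleming--Viot and Feynman--Kac particle systems rest on a mixing hypothesis for the conditioned process \cite{DM,CT}. Champagnat and Villemonais \cite{CV} characterize uniform exponential mixing by a minorization condition and a comparison of survival probabilities. Such conditions hold for every finite irreducible chain. The difficulty here is to verify them with polynomial constants.

\subsection{Relaxation of the Contact Process}

The closest earlier results are coupling estimates in the supercritical phase. Mountford \cite{M93} proved metastability in boxes of $\ZZ^d$ when $\lambda$ exceeds the critical rate $\lambda_c(\ZZ^d)$. For $\lambda>\lambda_c(\ZZ)$, Mountford, Mourrat, Valesin and Yao \cite{MMVY} and Schapira and Valesin \cite{SV} showed on general graphs that a surviving infection quickly agrees with the one started from $V$. In that range their coupling times are far smaller than ours. At criticality, polynomial bounds on the lifetime were obtained on intervals of $\ZZ$ in \cite{DST}. The subcritical process on $\ZZ^d$, viewed modulo translations, is studied in \cite{AEGR}.

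Each of these arguments uses the structure of one phase. We know of no earlier polynomial relaxation bound that covers all infection rates, even on the two-dimensional torus.

\section{Heuristic Motivation}\label{sec:heuristic}

Symmetry alone does not give fast mixing, as the low-temperature Ising model shows. For the contact process, the danger is that the infection settles in one part of the graph and stays there for a very long time.

To see why this does not happen, start from one site $x$ and follow the descendants of the first neighbor it infects. When they die out, choose another infected site and follow its descendants, and continue in this way. These \emph{trials} lie inside the original infection, and they fill its whole lifetime except for the first holding time. Now observe the process at an independent exponential time. By lack of memory, the trial in progress looks exactly like a fresh infection observed at such a time and conditioned to be alive. So the infection from $x$ dominates a mixture of infections from other sites, and the weights of the mixture add up to almost one.

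Increasing observables are therefore superharmonic for a random walk on the $n$ sites, rather than on the $2^n$ configurations. On a vertex-transitive graph this walk is almost doubly stochastic, so its superharmonic functions are almost constant. It follows that a long-lived infection reaches any given site with inverse-polynomial probability. A martingale argument turns this statement about single sites into mixing of the whole configuration.

\section{Analysis of the Stochastic Approximation Algorithm}\label{sec:analysis}

\subsection{Precise Description of the Algorithm}

We study the projection algorithm of \cite{BGZ} with Polyak--Ruppert averaging. The chain is ``Doeblinized'' by extra killing at rate $1$, and the step sizes are $\epsilon_k=k^{-2/3}$. Let $\Theta$ denote Euclidean projection onto the probability vectors on nonempty subsets of $V$.

\begin{alg}\label{alg:proj}
Let $\mu_1$ be the point mass at any nonempty set. For $k=1,2,\dots$:
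\begin{enumerate}
\item Draw a configuration from $\mu_k$. Run the contact process from it until time $\zeta_k$, the minimum of its extinction time and an independent exponential time of mean $1$. This run is the $k$th \emph{tour}.
\item Let $O_k(A)$ be the time that the tour spends in configuration $A$.
\item Set $\mu_{k+1}=\Theta\left[\mu_k+\epsilon_k(O_k-\zeta_k\mu_k)\right]$.
\end{enumerate}
After $N$ tours, output $\bar\mu_N=\frac1N\sum_{k=1}^N\mu_k$.
\end{alg}

\subsection{Convergence}

Put $\underline\lambda=\min(\lambda,1)$ and
\[
M=\begin{cases}
n/\underline\lambda&\text{if the graph is vertex-transitive},\\
n\,(12/\underline\lambda)^{D}&\text{otherwise}.
\end{cases}
\]
On a vertex-transitive graph, $M$ is polynomial in $n$ whenever $1/\lambda$ is. This includes the scaling by the degree used in \cite{BGZ}. For fixed $\lambda$, it is also polynomial on any family of graphs with $D=O(\log n)$.

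\begin{thm}\label{thm:relax}
There is an absolute constant $c\in(0,1)$ such that the following holds with $\gamma=cM^{-38}$. For every finite connected graph, every $\lambda>0$, every nonempty $A\subseteq V$ and every $t\ge0$,
\[
\left\|\PP_A(\xi_t\in\cdot\mid\tau>t)-\nu\right\|_{\TV}\le 3Me^{-\gamma t}.
\]
Moreover, every non-principal eigenvalue $-\theta'$ of $Q$ satisfies $\re\theta'\ge\theta+\gamma$.
\end{thm}

The proof is in Section \ref{sub:proof-relax}. We first show, on any graph, that relaxation is controlled by the probabilities $\PP(y\in\xi^x_s)$. On a vertex-transitive graph with small $\theta$, the argument of Section \ref{sec:heuristic} bounds these probabilities from below. When $\theta$ is not small, the conditioned process often shrinks to a single site, and it mixes through these visits.

\begin{thm}\label{thm:alg}
There is an absolute constant $C$ such that, for every finite connected graph, every $\lambda>0$, every $N\ge1$ and every function $f$ with $|f|\le1$, Algorithm \ref{alg:proj} satisfies
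\[
\EE\,|\bar\mu_Nf-\nu f|\le\frac{CM^{119}}{\sqrt N}.
\]
In particular, the law of a configuration drawn from $\bar\mu_N$ is within $CM^{119}/\sqrt N$ of $\nu$ in total variation. The expected cost of $N$ tours is polynomial in $n$ and $N$, when real arithmetic operations and draws of uniform or exponential variables have unit cost.
\end{thm}

Accuracy $\varepsilon$ is thus reached in time polynomial in $M$ and $1/\varepsilon$. The proof, in Section \ref{sub:proof-alg}, compares the iterates with a normalized linear recursion, one observable at a time. The number of configurations never enters.

\begin{rem}
Without symmetry, exponential dependence on $D$ in Theorem \ref{thm:relax} is unavoidable. Join two complete graphs of size $\ell$ by a path with $2\ell+1$ interior sites. Take $\lambda=1/4$ and infect one of the complete graphs. The number of infected sites in it increases at least twice as fast as it decreases while it is at most $\ell-8$. So for small $a>0$ the infection survives until time $e^{a\ell}$ with probability tending to one. Counting infection paths shows that it reaches the midpoint by time $t$ with probability at most $\lambda t\sum_{k\ge\ell}(2\lambda)^k\le t2^{-\ell}$. At time $e^{a\ell}$ the conditioned process is therefore still on one side with high probability, whereas $\nu$ is symmetric.
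\end{rem}

\section{The Original Algorithm and the Phase Transition}\label{sec:clt}

The original method uses no extra killing and gives equal weight to the whole past.

\begin{alg}\label{alg:orig}
Run a first tour until extinction, from any nonempty set. Let $S_k$ be the total occupation measure of the first $k$ tours, and let $\hat\mu_k=S_k/S_k\one$. Start tour $k+1$ from a configuration drawn from $\hat\mu_k$, and run it until extinction.
\end{alg}

By \cite[Section 6]{BGZ}, almost surely $\hat\mu_k\to\nu$ and $S_k\one/k\to1/\theta$. It is also shown there that $\sqrt k(\hat\mu_k-\nu)$ is asymptotically normal if
\begin{equation}\label{eq:cltcond}
\re\theta'>2\theta\quad\text{for every non-principal eigenvalue $-\theta'$ of $Q$.}
\end{equation}

\begin{thm}\label{thm:clt}
Fix $d\ge1$ and $\lambda>0$, and let $\lambda_c=\lambda_c(\ZZ^d)$. On the torus $(\ZZ/L\ZZ)^d$ the following holds for all sufficiently large $L$.
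\begin{enumerate}
\item If $\lambda>\lambda_c$, then \eqref{eq:cltcond} holds, and Algorithm \ref{alg:orig} satisfies the CLT.
\item If $\lambda<\lambda_c$, there is $C=C(d,\lambda)$ such that $Q$ has a real eigenvalue $-\theta'$ with $\theta<\theta'\le\theta(1+CL^{-2})$. There is also a function $F$ such that, with positive probability,
\[
|\hat\mu_kF-\nu F|\ge k^{-C/L^2}\quad\text{for all large }k.
\]
In particular, both \eqref{eq:cltcond} and the CLT fail.
\end{enumerate}
\end{thm}

The proof is in Section \ref{sub:proof-clt}. Above $\lambda_c$, the rate $\theta$ is exponentially small and the gap is not. Below $\lambda_c$, the rate $\theta$ is of order one, and the conditioned infection is a small cluster that needs time of order $L^2$ to diffuse across the torus.

\section{Discussion and Conclusion}\label{sec:discussion}

The algorithm of \cite{BGZ} overcomes the curse of dimensionality for its motivating model, on all vertex-transitive graphs and on all graphs of logarithmic diameter. Its parameters need no tuning to the graph or to the phase.

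Our exponents are large and have not been optimized, so the bounds are not a guide to practical running times. The error in Theorem \ref{thm:alg} is additive, and gives no relative estimate of exponentially small probabilities. We do not know whether relaxation on an arbitrary graph is polynomial in $n$, $1/\underline\lambda$ and $1/\min h$. Theorem \ref{thm:clt} says nothing about $\lambda=\lambda_c$. Its function $F$ records the position of the infection, so it also leaves open whether translation-invariant observables satisfy a CLT below $\lambda_c$.

\section{Proof of Main Results}\label{sec:proofs}

In Sections \ref{sub:proof-relax} and \ref{sub:proof-alg}, $C$ denotes an absolute constant that may change from line to line.

\subsection{Proof of Theorem \ref{thm:relax}}\label{sub:proof-relax}

\subsubsection{Preliminaries}

We have $P_t\one(A)=\PP(A\cap B\ne\emptyset)$, where $B=\{x:\xi^x_t\ne\emptyset\}$. This is an increasing and submodular function of $A$, and hence so is $h=\lim_{t\to\infty}P_t\one/P_t\one(V)$. In particular $h\le1$ and $\max_xh(x)\ge1/n$. Put $\kappa=1/\min_{A\ne\emptyset}h(A)$. On a vertex-transitive graph $\kappa\le n$. Since $h\le\one\le\kappa h$,
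\begin{equation}\label{eq:surv}
e^{-\theta t}h\le P_t\one\le\kappa e^{-\theta t}h.
\end{equation}
Only singletons can jump to $\emptyset$, so $Q\one(A)=-\II(|A|=1)$ and $\theta=\nu(|A|=1)\le1$.

The process conditioned to survive forever is the Markov chain on nonempty sets with generator and semigroup
\[
\tilde Qf=h^{-1}(Q+\theta)(hf),\qquad \tilde P_t(A,A')=e^{\theta t}P_t(A,A')\frac{h(A')}{h(A)}.
\]
We denote its law by $\tilde\PP$. Its stationary distribution is $\pi=h\nu/\nu h$, and
\begin{equation}\label{eq:invh}
\tilde Q(1/h)(A)=\theta/h(A)\qquad\text{if }|A|\ge2.
\end{equation}
The function $\delta(t)=\max_{A,A'}\|\tilde P_t(A,\cdot)-\tilde P_t(A',\cdot)\|_{\TV}$ is non-increasing and submultiplicative. Let $\tmix=\min\{t:\delta(t)\le1/e\}$. We will prove that
\begin{equation}\label{eq:goal}
\kappa\le M\qquad\text{and}\qquad\tmix\le CM^{38}.
\end{equation}
The total jump rates of both chains are at most $\Lambda=n+\lambda n^2$.

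\begin{lem}\label{lem:smooth}
If a finite Markov chain has total jump rates at most $\Lambda$, its laws at times $t>0$ and $t'\ge0$ differ in total variation by at most $|t-t'|\sqrt{\Lambda/t}$.
\end{lem}

\begin{proof}
By uniformization it is enough to compare Poisson laws with means $\Lambda t$ and $\Lambda t'$. If $X$ is Poisson with mean $m$, the derivative of its law in $m$ has $\ell^1$ norm $\EE|X/m-1|\le m^{-1/2}$. The distance is thus at most $\sqrt\Lambda\,|\sqrt t-\sqrt{t'}|\le|t-t'|\sqrt{\Lambda/t}$.
\end{proof}

\subsubsection{Reduction to single sites}

In this part the graph is arbitrary. Let $K_s(x,y)=\PP(y\in\xi^x_s)$, and suppose that for some $s>0$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:hyp}
K_s(x,y)\ge\eta\qquad\text{for all }x,y\in V.
\end{equation}
Let $\mathcal M_t$ be the \emph{merging} event that $\xi^x_t\in\{\emptyset,\xi^V_t\}$ for every $x$. The next proof is in the spirit of the uniqueness argument of Aizenman, Kesten and Newman \cite{AKN}.

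\begin{lem}\label{lem:merge}
Assume \eqref{eq:hyp} and put $T=s\lceil n^6/\eta\rceil$. Then $\PP(\mathcal M_t^c)\le2^{1-t/T}$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $m=T/s$. Fix $x,y\in V$, write $\xi=\xi^x$, and set
\[
p=\PP\left(\xi_T\ne\emptyset,\ y\in\xi^V_T\setminus\xi_T\right).
\]
Let $\mathcal F_t$ be generated by the graphical construction up to time $t$. The set $B_t=\{w:(w,t)\to(y,T)\}$ is independent of $\mathcal F_t$. Define the increasing function $H_t(A)=\PP(A\cap B_t\ne\emptyset)$. Then
\[
Y_k=H_{ks}(\xi_{ks})=\PP(y\in\xi_T\mid\mathcal F_{ks}),\qquad0\le k\le m,
\]
is a martingale with values in $[0,1]$.

Fix $1\le k\le m$. Put $t=ks$ and $\mathcal S=\{\xi_{t-s}\ne\emptyset\}$, and for $z\in V$ let
\[
J_z=H_t(\xi_t\cup\{z\})-H_t(\xi_t)=\PP(z\in B_t,\ \xi_t\cap B_t=\emptyset\mid\mathcal F_t).
\]
On the event defining $p$, the event $\mathcal S$ occurs and $B_t$ is nonempty and disjoint from $\xi_t$. Hence $\sum_z\EE[J_z;\mathcal S]\ge p$. Choose $z$ with $\EE[J_z;\mathcal S]\ge p/n$.

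Let $\EE'$ and $\PP'$ denote conditioning on $\mathcal F_{t-s}$. Harris's inequality \cite{Lig} states that increasing functions of a contact process at a fixed time, started from a fixed set, are non-negatively correlated. Therefore
\[
\EE'[Y_k;z\in\xi_t]=\EE'[H_t(\xi_t\cup\{z\});z\in\xi_t]\ge\PP'(z\in\xi_t)\,(Y_{k-1}+\EE'J_z).
\]
Subtracting $Y_{k-1}\PP'(z\in\xi_t)$ and using the Cauchy--Schwarz inequality gives
\[
\EE'(Y_k-Y_{k-1})^2\ge\PP'(z\in\xi_t)\,(\EE'J_z)^2.
\]
On $\mathcal S$ we have $\PP'(z\in\xi_t)\ge\eta$ by \eqref{eq:hyp}. Jensen's inequality now yields $\EE(Y_k-Y_{k-1})^2\ge\eta p^2/n^2$.

The sum of these terms over $k$ is the variance of $Y_m$, which is at most $1/4$. Thus $p\le n/(2\sqrt{m\eta})\le1/(2n^2)$. A union bound over $x$ and $y$ gives $\PP(\mathcal M_T^c)\le1/2$.

If merging occurs for the graphical construction on a subinterval of $[0,t]$, then all infections alive at the end of that subinterval coincide from then on, so $\mathcal M_t$ occurs. Disjoint subintervals are independent, so $\PP(\mathcal M_t^c)\le2^{-\lfloor t/T\rfloor}$.
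\end{proof}

This bound is not enough when survival itself is unlikely. We combine it with a simple form of the van den Berg--Kesten inequality.

\begin{lem}\label{lem:bk}
For all $t\ge0$, $\PP(\mathcal M_t^c)\le n\kappa^2e^{-2\theta t}$.
\end{lem}

\begin{proof}
Fix $x$ and take an independent copy of the graphical construction. Define a process $\xi'$ started from $V$ as follows. At time $u$, sites outside $\xi^x_{u-}$ use their original recovery marks and outgoing arrows, and sites in $\xi^x_{u-}$ use those of the copy. No Poisson point acts on both $\xi^x$ and $\xi'$, so the pair has the generator of two independent contact processes. The inclusion $\xi^V_u\subseteq\xi^x_u\cup\xi'_u$ is preserved at every jump. Hence, by \eqref{eq:surv},
\[
\PP(\emptyset\ne\xi^x_t\ne\xi^V_t)\le\PP_x(\tau>t)\,\PP_V(\tau>t)\le\kappa^2e^{-2\theta t}.
\]
Now sum over $x$.
\end{proof}

\begin{prop}\label{prop:reduce}
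Under \eqref{eq:hyp}, $\kappa\le n/\eta$ and $\tmix\le Cs\,n^8\eta^{-4}\log(n/\eta)$.
\end{prop}

\begin{proof}
Choose a site $o$ with $h(o)\ge1/n$. For nonempty $A$ we have $h(A)=e^{\theta s}P_sh(A)\ge\eta/n$, which is the first claim.

Take $t=T\log_2(8n\kappa^4)$. The geometric mean of the bounds in Lemmas \ref{lem:merge} and \ref{lem:bk} gives
\[
\PP(\mathcal M_t^c)\le\sqrt{2n}\,\kappa\,2^{-t/(2T)}e^{-\theta t}=\frac{e^{-\theta t}}{2\kappa}.
\]
By \eqref{eq:surv}, the measure $\varrho(A')=\PP(\xi^o_t=A',\mathcal M_t)$ on nonempty sets has mass at least $e^{-\theta t}/(2\kappa)$. On $\mathcal M_t\cap\{\xi^o_t\ne\emptyset\}$, every initial set containing $o$ leads to the configuration $\xi^o_t$. The Markov property at time $s$ therefore gives $P_{s+t}(A,\cdot)\ge\eta\varrho$, and so
\[
\tilde P_{s+t}(A,\cdot)\ge\eta\kappa^{-1}e^{\theta t}\varrho\qquad\text{for every nonempty }A.
\]
It follows that $\delta(s+t)\le1-\eta/(2\kappa^2)$, and hence $\tmix\le\lceil2\kappa^2/\eta\rceil(s+t)$. Substituting the value of $t$ and using $\kappa\le n/\eta$ finishes the proof.
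\end{proof}

We can now prove \eqref{eq:goal} for graphs that are not vertex-transitive. In one unit of time the infection stays at a given site, or crosses a given edge, with probability at least $e^{-2}(1-e^{-\lambda})\ge\underline\lambda/12$. Following a shortest path gives \eqref{eq:hyp} with $s=D$ and $\eta=(\underline\lambda/12)^D$. Proposition \ref{prop:reduce} then gives $\kappa\le M$ and $\tmix\le CM^{10}$.

\subsubsection{The restart estimate}

In this part and the next two, the graph is vertex-transitive. Restarting an infection after a failed attempt is a classical device for supercritical processes \cite{Dur}. The point of the next lemma is that, at an exponential time, it gives a linear inequality valid at every infection rate.

\begin{lem}\label{lem:restart}
Let $f:2^V\to[0,1]$ be increasing, with $f(\emptyset)=0$. For $\beta>0$ put
\[
u(x)=\int_0^\infty\beta e^{-\beta t}\,\EE f(\xi^x_t)\,dt.
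\]
Then $|u(x)-u(y)|\le\beta n/\lambda$ whenever $x$ and $y$ are neighbors.
\end{lem}

\begin{proof}
Let $q=\EE_x[1-e^{-\beta\tau}]>0$, and let $r$ be the total jump rate from a singleton. Neither depends on the site, and $0\le u\le q$.

Run the process from $x$, and let $T_1$ be its first jump time. If $\xi^x_{T_1}=\emptyset$, there are no trials. Otherwise let $v_1$ be the newly infected site. Given $T_i$ and $v_i$, the $i$th trial is
\[
\omega^i_t=\{w:(v_i,T_i)\to(w,t)\}\subseteq\xi^x_t,\qquad t\ge T_i.
\]
Let $T_{i+1}$ be its extinction time. If $\xi^x_{T_{i+1}}=\emptyset$, stop. Otherwise choose $v_{i+1}$ uniformly from $\xi^x_{T_{i+1}}$. Each trial ends at a different recovery mark in $[0,\tau]$. So there are finitely many trials, and their time intervals $[T_i,T_{i+1})$ partition $[T_1,\tau)$. Define
\[
\Pi(x,v)=\sum_{i\ge1}\EE\left[e^{-\beta T_i};\ \text{trial $i$ exists and }v_i=v\right].
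\]
By the strong Markov property, given the past at time $T_i$ and the choice of $v_i$, trial $i$ is a contact process started from $v_i$. Since $f$ is increasing and non-negative,
\begin{equation}\label{eq:super}
u(x)\ge\EE\sum_i\int_{T_i}^{T_{i+1}}\beta e^{-\beta t}f(\omega^i_t)\,dt=\sum_v\Pi(x,v)u(v).
\end{equation}
For $f=\one$ the only loss in this computation comes from $[0,T_1)$. Thus
\[
q=\frac{\beta}{\beta+r}+q\sum_v\Pi(x,v).
\]
Every row of $\Pi$ therefore sums to $1-\varepsilon$, where $\varepsilon=\beta/((\beta+r)q)$. The matrix $\Pi$ is invariant under automorphisms, so its column sums are all equal, and they too are $1-\varepsilon$. The first trial alone shows that
\begin{equation}\label{eq:nbr}
\Pi(x,y)\ge\frac{\lambda}{\beta+r}\qquad\text{for neighbors }x,y.
\end{equation}

By \eqref{eq:super}, the function $b=u-\Pi u$ is non-negative. The column sums give
\[
\sum_vb(v)=\varepsilon\sum_vu(v)\le\frac{\beta n}{\beta+r}.
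\]
Fix $x$ and put $w=(u-u(x))^+$. At any $v$ with $w(v)>0$,
\[
\Pi w(v)\ge\Pi u(v)-u(x)=w(v)-b(v).
\]
Since $w(x)=0$ and the column sums are at most one,
\[
\sum_vw(v)\ge\sum_v\Pi w(v)\ge\Pi w(x)+\sum_vw(v)-\sum_vb(v).
\]
Hence $\Pi w(x)\le\beta n/(\beta+r)$. By \eqref{eq:nbr}, $u(y)-u(x)\le\beta n/\lambda$ for each neighbor $y$ of $x$. Exchanging $x$ and $y$ completes the proof.
\end{proof}

Now set
\[
\beta=\frac{\lambda}{12n^4},\qquad s=\Lambda\left(\frac{24n^2}{\beta}\right)^2.
\]
Then $s\le Cn^{14}/\lambda$ if $\lambda\ge1$, and $s\le Cn^{14}/\lambda^2$ if $\lambda\le1$. We already know that $\kappa\le n\le M$. To bound $\tmix$ we compare $s$ with the lifetime $1/\theta$.

\subsubsection{Long lifetime: $\theta s\le1$}

Fix $z$ and apply Lemma \ref{lem:restart} to $f(A)=\PP(z\in\xi^A_s)$. Then $u(x)$ is the probability that $z$ is infected at time $s$ plus an independent exponential time of rate $\beta$. By Lemma \ref{lem:smooth}, $|u(x)-K_s(x,z)|\le\beta^{-1}\sqrt{\Lambda/s}$. Summing the bound of Lemma \ref{lem:restart} along a path, we get for all $x,y$
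\[
|K_s(x,z)-K_s(y,z)|\le\frac{\beta n^2}{\lambda}+\frac2\beta\sqrt{\frac\Lambda s}=\frac1{6n^2}.
\]
By transitivity, all row sums and column sums of $K_s$ are equal. By \eqref{eq:surv}, their common value is
\[
\EE|\xi^x_s|\ge\PP_x(\tau>s)\ge\frac1{en}.
\]
So $K_s(y,z)\ge1/(3n^2)$ for some $y$, and \eqref{eq:hyp} holds with $\eta=1/(6n^2)$. Proposition \ref{prop:reduce} gives $\tmix\le Cs\,n^{17}\le CM^{31}$.

\subsubsection{Short lifetime: $\theta s>1$}

We work under $\tilde\PP$. Let $\sigma$ be the hitting time of the set of singletons, and $\sigma_y$ that of $\{y\}$. By \eqref{eq:invh}, Dynkin's formula and $1\le1/h\le n$, we have $\tilde\EE_A\sigma\le n/\theta$.

We use the commute time identity for a finite irreducible chain \cite[Chapter 2]{AF}, which does not require reversibility. It states that
\[
\tilde\EE_x\sigma_y+\tilde\EE_y\sigma_x=\frac1{\pi(x)R(x,y)},
\]
where $R(x,y)$ is the jump rate out of $\{x\}$ times the probability of then reaching $\{y\}$ before returning to $\{x\}$. By symmetry $\nu(x)=\theta/n$, so $\pi(x)\ge\theta/n^2$. For neighbors $x,y$, consider the route $\{x\}\to\{x,y\}\to\{y\}$. The product of its two rates is $\lambda h(y)/h(x)=\lambda$, and the total rate out of $\{x,y\}$ is at most $2+2\lambda n$. Hence $R(x,y)\ge\lambda/(2+2\lambda n)$, and $\tilde\EE_x\sigma_y\le2n^2(n+1/\lambda)/\theta$.

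Fix a site $o$. Adding these bounds along a path gives
\[
\max_A\tilde\EE_A\sigma_o\le t_0:=3n^3(n+1/\lambda)/\theta.
\]
The strong Markov property at $\sigma_o$ and Lemma \ref{lem:smooth} imply that
\[
\|\tilde P_t(A,\cdot)-\tilde P_t(o,\cdot)\|_{\TV}\le t_0/t+t_0\sqrt{\Lambda/t}.
\]
Since $\Lambda t_0\ge1$, at $t=64\Lambda t_0^2$ the right side is at most $9/64$, and so $\delta(t)\le9/32<1/e$. Finally, $1/\theta<s$ gives $\Lambda t_0^2\le Cn^{38}/\lambda$ if $\lambda\ge1$, and $\Lambda t_0^2\le Cn^{38}/\lambda^6$ if $\lambda\le1$. This completes the proof of \eqref{eq:goal}.

\subsubsection{Conclusion of the proof}

By \eqref{eq:goal} we can choose $c\in(0,1)$ so that $\tmix\le1/\gamma$ on every graph. Then $\delta(t)\le e^{1-\gamma t}$. Let $|f|\le1$ and $\bar f=f-\nu f$. The function $\bar f/h$ has mean zero under $\pi$ and oscillation at most $2\kappa$. Hence
\begin{equation}\label{eq:decay}
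|P_t\bar f|=e^{-\theta t}h\,|\tilde P_t(\bar f/h)|\le6\kappa e^{-(\theta+\gamma)t}h.
\end{equation}
Dividing by $P_t\one\ge e^{-\theta t}h$ gives the total variation bound. An eigenfunction for a non-principal eigenvalue has mean zero under $\nu$. Applying \eqref{eq:decay} to its real and imaginary parts gives $\re\theta'\ge\theta+\gamma$.\qed

\subsection{Proof of Theorem \ref{thm:alg}}\label{sub:proof-alg}

Let $G=(I-Q)^{-1}=\int_0^\infty e^{-t}P_t\,dt$. Given the earlier tours, $O_k$ has mean $\mu_kG$, and $\zeta_k=O_k\one$ is dominated by an exponential variable of mean one. Also $G\one\le\one$ and $Gh=h/(1+\theta)$. Fix $f$ with $|f|\le1$. Integrating \eqref{eq:decay} against gamma densities, or taking $t=0$ when $j=0$, gives
\begin{equation}\label{eq:Gdecay}
|G^j\bar f|\le6\kappa(1+\theta+\gamma)^{-j}h,\qquad j\ge0.
\end{equation}
We write $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

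\subsubsection{The last iterate}

The telescoping below is modeled on the standard error decomposition for Feynman--Kac particle systems \cite{DM}.

\begin{lem}\label{lem:last}
For all $N\ge1$ and $|f|\le1$,
\[
\|\mu_Nf-\nu f\|_2\le b_N:=C\kappa^2\gamma^{-1}N^{-1/3}\log(N+1).
\]
\end{lem}

\begin{proof}
For $k\le N$ put
\[
\Psi_k=\prod_{j=k}^{N-1}(I+\epsilon_jG),\qquad F_k(\mu)=\frac{\mu\Psi_kf}{\mu\Psi_k\one}.
\]
Then $|F_k|\le1$ on probability vectors, and $F_N(\mu_N)=\mu_Nf$. The operator $\Psi_k$ is a polynomial in $G$ with non-negative coefficients. Using \eqref{eq:Gdecay}, the bound $\Psi_m\one\ge\Psi_mh$, and $\theta,\gamma,\epsilon_j\le1$, we get for $m\le N$
\begin{equation}\label{eq:bias}
|F_m(\mu_m)-\nu f|\le6\kappa\prod_{j=m}^{N-1}\frac{1+\epsilon_j/(1+\theta+\gamma)}{1+\epsilon_j/(1+\theta)}\le6\kappa\exp\Big(-\frac\gamma9\sum_{j=m}^{N-1}\epsilon_j\Big).
\end{equation}

Next fix $k<N$ and set
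\[
a=F_{k+1}(\mu_k),\qquad w=\frac{\Psi_{k+1}\one}{\mu_k\Psi_{k+1}\one},\qquad\phi=\frac{\Psi_{k+1}(f-a)}{\mu_k\Psi_{k+1}\one}.
\]
Then $\mu_kw=1$, $\mu_k\phi=0$ and $F_{k+1}(\mu)-a=\mu\phi/\mu w$. Since $h\le\one\le\kappa h$ and $\Psi_{k+1}h$ is a multiple of $h$, we have $0<w\le\kappa^2$ and $|\phi|\le2\kappa^2$.

Write $X=F_{k+1}(\mu_{k+1})-a$ and $y=\kappa^2\epsilon_k\zeta_k$, so that $|X|\le2$ and $|\epsilon_kO_k\phi|\le2y$. We claim that
\[
|X-\epsilon_kO_k\phi|\le4y^2.
\]
If $\epsilon_k\zeta_k>1$, then $y>1$ and the left side is at most $2+2y\le4y^2$. Otherwise the projection does nothing, and
\[
X=\epsilon_kO_k\phi-X\,\epsilon_kO_k(w-\one),\qquad|\epsilon_kO_k(w-\one)|\le y.
\]
This gives first $|X|\le4y$, and then the claim.

On the other hand,
\[
F_k(\mu_k)-a=\frac{\epsilon_k\mu_kG\phi}{1+\epsilon_k\mu_kGw},
\]
which differs from $\epsilon_k\mu_kG\phi$ by at most $2\kappa^4\epsilon_k^2$. Therefore $F_{k+1}(\mu_{k+1})-F_k(\mu_k)$ is the sum of the martingale difference $\epsilon_k(O_k\phi-\mu_kG\phi)$ and a remainder. Their $L^2$ norms are at most $C\kappa^2\epsilon_k$ and $C\kappa^4\epsilon_k^2$, respectively. With $\Sigma=\kappa^4\sum_{k=m}^{N-1}\epsilon_k^2$, summation gives
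\begin{equation}\label{eq:noise}
\|\mu_Nf-F_m(\mu_m)\|_2\le\min\{2,\,C\sqrt\Sigma+C\Sigma\}\le C\sqrt\Sigma.
\end{equation}

Let $\ell=\lceil9\gamma^{-1}N^{2/3}\log(N+1)\rceil$. If $\ell\le N/2$, take $m=N-\ell$. Then \eqref{eq:bias} is at most $6\kappa/N$, and $\Sigma\le C\kappa^4\gamma^{-1}N^{-2/3}\log(N+1)$, so the lemma follows from \eqref{eq:noise}. If $\ell>N/2$, then $\gamma^{-1}N^{-1/3}\log(N+1)$ is bounded below by a positive absolute constant, and the lemma is trivial.
\end{proof}

\subsubsection{Averaging}

We linearize around $\nu$, as in \cite{PJ}. Let $\rho=\nu G\one=1/(1+\theta)$ and $v=\sum_{j\ge0}\rho^{-j-1}G^j\bar f$. By \eqref{eq:Gdecay},
\[
\rho v-Gv=\bar f,\qquad\nu v=0,\qquad\|v\|_\infty\le36\kappa/\gamma.
\]
Define $p_k$ by
\[
\epsilon_k^{-1}(\mu_{k+1}v-\mu_kv)=O_kv-\zeta_k\mu_kv+p_k.
\]
It vanishes unless $\epsilon_k\zeta_k>1$, and in that case $|p_k|\le4\|v\|_\infty\zeta_k\le4\|v\|_\infty\epsilon_k\zeta_k^2$. The conditional mean of $O_kv-\zeta_k\mu_kv$ is $-\mu_k\bar f-(\mu_kG\one-\rho)\mu_kv$. Hence
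\[
\mu_k\bar f=k^{2/3}(\mu_kv-\mu_{k+1}v)-(\mu_kG\one-\nu G\one)\,\mu_kv+p_k+\Delta_k,
\]
where the $\Delta_k$ are martingale differences with $\|\Delta_k\|_2\le C\|v\|_\infty$.

Sum this identity over $k\le N$. For the first term use summation by parts and Lemma \ref{lem:last}. For the second use the Cauchy--Schwarz inequality and apply Lemma \ref{lem:last} to both factors. We obtain
\begin{align*}
N\,\EE|\bar\mu_Nf-\nu f|&\le C\|v\|_\infty\Big(N^{2/3}b_{N+1}+\sum_{k=1}^N\big(k^{-1/3}b_k+b_k^2+\epsilon_k\big)+\sqrt N\Big)\\
&\le C\kappa\gamma^{-1}\left(\kappa^4\gamma^{-2}N^{1/3}\log^2(N+1)+\sqrt N\right)\le C\kappa^5\gamma^{-3}\sqrt N.
\end{align*}
Since $\kappa^5\gamma^{-3}\le CM^{119}$, this is the error bound. A configuration drawn from $\bar\mu_N$ has law $\EE\bar\mu_N$, which gives the statement about sampling.

\subsubsection{Cost}

A tour has on average at most $n$ recoveries, and its infections exceed its recoveries by at most $n$. So it makes on average at most $3n$ jumps. For a vector of total mass one, $\Theta$ subtracts a common non-negative number from every entry and takes positive parts. It does not enlarge the support, and it can be computed by sorting the nonzero entries. Only visited configurations need to be stored, and after $N$ tours their expected number is at most $3nN+1$. Apart from simulating the tour, each iteration costs at most a polynomial in $n$ times the number of stored configurations.\qed

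\subsection{Proof of Theorem \ref{thm:clt}}\label{sub:proof-clt}

Here $n=L^d$ with $L\ge3$. Constants may depend on $d$ and $\lambda$, but not on $L$ unless we say so. We use two known facts, both also presented in \cite[Part I]{Lig}.
\begin{enumerate}
\item[(F1)] If $\lambda>\lambda_c$, there is $a>0$ such that, for large $L$, the process on the box $\{1,\dots,L\}^d$ started from full occupancy has mean extinction time at least $e^{aL^d}$ \cite{M99}.
\item[(F2)] If $\lambda<\lambda_c$, there is $\theta_0>0$ such that the process on $\ZZ^d$ started from one site survives until time $t$ with probability at most $Ce^{-\theta_0t}$ \cite{BG}.
\end{enumerate}

\subsubsection{The supercritical phase}

The torus contains the box as a subgraph, and $\EE_V\tau\le n/\theta$ by \eqref{eq:surv}. So (F1) gives $\theta\le L^de^{-aL^d}$, which is less than $\gamma$ for large $L$. By Theorem \ref{thm:relax}, $\re\theta'\ge\theta+\gamma>2\theta$. This proves part (1).

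\subsubsection{Returns to a single site in the subcritical phase}

From now on $\lambda<\lambda_c$. The process on the torus can be coupled inside the projection of the process on $\ZZ^d$. To do so, assign to each infected site of the torus one infected preimage, whose recovery marks and outgoing arrows it uses. A newly infected site is assigned the head of the arrow that infected it. By (F2) and \eqref{eq:surv}, it follows that $\theta\ge\theta_0$.

Under $\tilde\PP_0$, let $\sigma^+$ be the first time after the first jump at which the configuration is a singleton, and let $\{Z\}$ be that singleton. Write $|Z|$ for the graph distance from $0$ to $Z$.

\begin{lem}\label{lem:return}
There are $a_1>0$ and $C$, independent of $L$, such that $\tilde\EE_0e^{a_1\sigma^+}\le C$ and $\tilde\EE_0|Z|^4\le C$. Also $\tilde\EE_Ae^{a_1\sigma}<\infty$ for every nonempty $A$.
\end{lem}

\begin{proof}
The function $g=h/h(\{0\})$ is increasing and submodular, and equals $1$ on singletons. So every jump changes it by at most $1$, and
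\[
g_-(A):=\sum_{x\in A}\big(g(A)-g(A\setminus\{x\})\big)\le g(A).
\]
Let $g_+\ge0$ be the contribution of infections to $Qg$. Since $g_+-g_-=-\theta g$, we also have $g_+\le g$. Therefore
\[
Q(g^2)\le2gQg+g_++g_-\le-2\theta g^2+2g,\qquad\text{that is,}\qquad\tilde Qg\le2-\theta g.
\]
Put $W=g+8\theta^{-2}(1-1/g)\ge1$. On sets with at least two sites, \eqref{eq:invh} gives
\[
\tilde QW\le2-\theta g-\frac8{\theta g}\le-2-\frac{\theta g}2\le-\frac{\theta^2}4W.
\]
Thus $e^{\theta^2t/4}W(\xi_t)$, stopped at $\sigma$, is a supermartingale, and $\tilde\EE_Ae^{\theta^2\sigma/4}\le W(A)$. If $|A|=2$, then $W(A)\le2+8\theta_0^{-2}$. From $\{0\}$ the chain jumps to a set of two sites at rate $1+2d\lambda-\theta\ge2d\lambda$. The exponential moment bounds follow with $a_1=\min(\theta_0^2/4,d\lambda)$.

Since $g(A\cup\{y\})\le2g(A)$, infection crosses each edge at rate at most $2\lambda$ under $\tilde\PP$. The chain is therefore dominated by the process with infection rate $2\lambda$ and no recoveries. By counting paths, that process reaches distance $k$ by time $t$ with probability at most $(4d\lambda t)^k/k!$. Taking $t=k/(4e^2d\lambda)$ gives
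\[
\tilde\PP_0(|Z|\ge k)\le e^{-k}+\tilde\PP_0(\sigma^+>t)\le e^{-k}+Ce^{-a_1k/(4e^2d\lambda)},
\]
which bounds the fourth moment.
\end{proof}

\subsubsection{A slow eigenvalue}

Let $\chi(x)=e^{2\pi ix_1/L}$ and
\[
\varphi(z)=\tilde\EE_0\big[e^{z\sigma^+}\chi(Z)\big],\qquad0\le z\le a_1/2.
\]
This function is continuous, and it is real by reflection symmetry. We have $\varphi(0)<1$, because $Z$ equals any given neighbor of $0$ with positive probability. The first holding time shows that $\tilde\EE_0\sigma^+\ge1/(1+2d\lambda)$. Using $\cos\alpha\ge1-\alpha^2/2$, the Cauchy--Schwarz inequality and Lemma \ref{lem:return}, we get
\[
\varphi(z)\ge1+\frac{z}{1+2d\lambda}-\frac C{L^2}.
\]
For large $L$ there is therefore $z\in(0,CL^{-2}]$ with $\varphi(z)=1$.

For this $z$ put $\Phi(A)=\tilde\EE_A[e^{z\sigma}\chi(\xi_\sigma)]$, so that $\Phi=\chi$ on singletons. Conditioning on the first jump shows that $\tilde Q\Phi=-z\Phi$ on sets with at least two sites. The same computation applies at a singleton $x$, because by translation invariance
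\[
\tilde\EE_x\big[e^{z\sigma^+}\chi(\xi_{\sigma^+})\big]=\chi(x)\varphi(z)=\Phi(x).
\]
Hence $F=h\re\Phi$ is a nonzero real eigenfunction of $Q$ with eigenvalue $-\theta'$, where $\theta'=\theta+z$. In particular $\nu F=0$. Since $\theta\ge\theta_0$, we have $\theta<\theta'\le\theta(1+CL^{-2})<2\theta$ for large $L$.

\subsubsection{Failure of the CLT}

Fix such an $L$ and condition on the first tour. We use the embedding of Athreya and Karlin \cite{AK}. Let $S(t)$ run through the values $S_1,S_2,\dots$, staying at $S_k$ for an exponential time of rate $S_k\one$. This process does not explode, since $S_k\one=O(k)$. A tour started from $\mu$ has mean occupation measure $\mu(-Q)^{-1}$, and the second moment of its length is bounded uniformly in $\mu$. Consequently
\[
e^{-t/\theta}S(t)h\qquad\text{and}\qquad e^{-t/\theta'}S(t)F
\]
are martingales.

The first martingale is non-negative. Since $\one\le\kappa h$, it follows that $e^{-t/\theta}S(t)\one$ is bounded in $t$, both in mean and almost surely. Up to a constant depending on $L$ and the first tour, the expected total quadratic variation of the second martingale is at most
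\[
\int_0^\infty e^{-2t/\theta'}e^{t/\theta}\,dt<\infty.
\]
So the second martingale converges almost surely and in $L^2$. It is not constant, because the integral of $F$ along a tour is nonzero with positive probability. Its limit is therefore nonzero with positive probability.

On that event $|S(t)F|/(S(t)\one)^{\theta/\theta'}$ is eventually bounded away from zero. Since $S_k\one/k\to1/\theta$ and $\nu F=0$, this means that
\[
\liminf_{k\to\infty}k^{z/\theta'}\,|\hat\mu_kF-\nu F|>0.
\]
Finally, $z/\theta'<CL^{-2}$ for a suitable $C=C(d,\lambda)$, which gives the stated lower bound. For large $L$ the sequence $\sqrt k(\hat\mu_k-\nu)$ is thus not tight. This proves part (2).\qed

\end{document}
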